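\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\def\Proof{{\sl Proof.}\ }

\title[The generalized Freiheitssatz and wild automorphisms]
{The generalized Freiheitssatz and wild automorphisms of free
right-symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every generating set of a right-symmetric algebra with
$n$ generators and $m<n$ defining relations contains $n-m$ elements
which freely generate a free subalgebra. We also prove that in
positive characteristic free right-symmetric algebras have non-free
three generated subalgebras and have wild automorphisms in every
rank $n\geq 3$. All three bounds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

By the Freiheitssatz of W.\,Magnus \cite{Magnus}, in a group with
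$n$ generators and one defining relation some $n-1$ of the
generators are free. N.\,S.\,Romanovskii \cite{Rom} extended this to
$m<n$ relations: some $n-m$ of the generators are free.
J.\,S.\,Wilson showed that such $n-m$ elements can be found in any
generating set of the group (see \cite{Wilson}). The Freiheitssatz
for Lie algebras is due to A.\,I.\,Shirshov \cite{Shir}.

Let $k$ be a field. A $k$-algebra is {\em right-symmetric}, or {\em
pre-Lie}, if the identity
\begin{equation}\label{f1}
(xy)z-x(yz)=(xz)y-x(zy)
\end{equation}
holds in it. Such an algebra is a Lie algebra under $[x,y]=xy-yx$.

D.\,Kozybaev, L.\,Makar-Limanov, and U.\,Umirbaev \cite{KMU} proved
the Freiheitssatz for right-symmetric algebras with one relation.
They also showed that, over any field, a subalgebra of a free
right-symmetric algebra is free if it has two generators, and that
the free algebra of rank two has only tame automorphisms. They asked
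whether the same is true for three generated subalgebras
\cite[Problem 1]{KMU} and for automorphisms in larger ranks
\cite[Problem 3]{KMU}.

In characteristic zero both questions were answered affirmatively by
V.\,Dotsenko and U.\,Umirbaev \cite{DU}. They proved that in this
case the variety of right-symmetric algebras is Nielsen-Schreier,
i.e., all subalgebras of free algebras are free. This corrected an
earlier claim to the contrary, which is quoted in \cite{KMU}.
Tameness then follows from a theorem of J.\,Lewin \cite{Lewin}. The
methods of \cite{DU} require characteristic zero, and to our
knowledge both questions have remained open in positive
characteristic.

In this paper we first pass from one relation to any number of
relations. Over an arbitrary field we prove that every generating
set of a right-symmetric algebra with $n$ generators and $m<n$
relations contains $n-m$ free elements (Theorem \ref{t1}). The idea
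of counting dimensions over a skew field comes from the group case
\cite{Wilson}.

Then we settle Problems 1 and 3 of \cite{KMU} in positive
characteristic. Both answers are negative. Every nonzero free
right-symmetric algebra has a non-free three generated subalgebra
(Theorem \ref{t2}), and wild automorphisms exist in every rank
$n\geq 3$. Moreover, for $n\geq 3$ the automorphism group is not
generated by the tame automorphisms together with any set of
automorphisms of bounded degree (Theorem \ref{t3}). Thus all
automorphisms of the free right-symmetric algebra of rank $n$ are
tame if and only if $\mathrm{char}\,k=0$ or $n\leq 2$.

Wild automorphisms of polynomial algebras and of free associative
algebras of rank three in characteristic zero were found in
\cite{SU,Um07}. Recently S.\,Kuroda \cite{Kuroda} proved that the
Nagata automorphism is wild in characteristic $p\geq 7$, and
U.\,Umirbaev \cite{Um26} found wild automorphisms of free metabelian
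Lie and associative algebras of all ranks $n\geq 3$. Our examples,
like the Anick automorphism studied in \cite{Um07}, are modelled on
the matrix of P.\,M.\,Cohn \cite{Cohn66}. We prove their wildness by
comparing two degree functions on a determinant over a central
subalgebra of an enveloping algebra.

Section 2 contains the facts about right multiplications which are
needed later. Algebras with several defining relations are treated
in Section 3. Section 4 is devoted to subalgebras and automorphisms
in positive characteristic.

\section{Arithmetics of right multiplications}

Right-symmetric algebras are considered without a unit (see Remark
\ref{r2}), and operators are written on the right. Let $G$ be a
right-symmetric algebra. For $c,u\in G$ put $uR_c=uc$, $uL_c=cu$,
and $T_c=R_c-L_c$. Identity (\ref{f1}) gives
\begin{equation}\label{f2}
[R_c,R_e]=R_{[c,e]},\qquad L_{ce}=L_cR_e-T_eL_c .
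\end{equation}
Denote by $U(G)$ the universal enveloping algebra of the {\em Lie}
algebra $G$, and by $r_c$ the image of $c\in G$ in $U(G)$. By the
first formula in (\ref{f2}), the rule $ur_c=uc$ makes $G$ a right
$U(G)$-module. We refer to the Poincar\'e-Birkhoff-Witt theorem as
PBW.

Let $RS\langle X\rangle$ be the free right-symmetric algebra on a
set $X$. The next lemma is known (cf.\ \cite{CL}).

\begin{lm}\label{l1}
Every generating set of an algebra $G$ generates $G$ as a
$U(G)$-module. The algebra $A=RS\langle X\rangle$ is a free
$U(A)$-module with the basis $X$.
\end{lm}
\Proof Every nonassociative word has the form $xR_{w_1}\ldots
R_{w_j}$, where $x$ is a letter and $j\geq 0$. This gives the first
claim. By \cite{Segal} (see also \cite[Section 2]{KMU}), $A$ has a
linearly ordered basis of {\em good} words, and these are exactly
the words $xR_{w_1}\ldots R_{w_j}$ with $x\in X$ and good $w_1\leq
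\ldots\leq w_j$. By PBW the corresponding products $r_{w_1}\ldots
r_{w_j}$ form a linear basis of $U(A)$. $\Box$

\medskip
In particular, $U(A)$ acts on $A$ faithfully. Since $U(A)$ is a
domain, $A$ has no zero divisors, and $\deg(fg)=\deg f+\deg g$ for
nonzero $f,g\in A$. We grade $U(A)$ by putting $\deg r_c=\deg c$ for
homogeneous $c$. If $h=\sum_{x\in X}xu_x$ with $u_x\in U(A)$, then
\begin{equation}\label{f3}
\deg u_x\leq \deg h-1 .
\end{equation}

Elements of an algebra are called {\em free} if they freely generate
a free right-symmetric subalgebra.

\begin{lm}\label{l2}
If $g_1,\ldots,g_l\in G$ are linearly independent over $U(G)$, then
they are free.
\end{lm}
\Proof Let $F=RS\langle y_1,\ldots,y_l\rangle$, and define
$\pi:F\to G$ by $\pi(y_i)=g_i$. The induced map $U(F)\to U(G)$ is
also denoted by $\pi$. Suppose that $h$ is a nonzero element of
$\ker\pi$ of the least degree $d$, and write $h=\sum y_iu_i$. Then
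$\sum g_i\pi(u_i)=0$, so $\pi(u_i)=0$ for all $i$.

By (\ref{f3}) each $u_i$ is a linear combination of ordered
monomials in the elements $r_w$, where $w$ runs over the good words
of degree less than $d$. By the choice of $d$, the images of these
words are linearly independent in $G$. Hence, by PBW, the images of
the ordered monomials are linearly independent in $U(G)$. So all
$u_i=0$ and $h=0$, a contradiction. $\Box$

\medskip
Suppose now that $\mathrm{char}\,k=p>0$. For $a\in G$ put
\[
a^{[p]}=aR_a^{p-1},\qquad d_a=r_a^p-r_{a^{[p]}}\in U(G),\qquad
D_a=R_a^p-R_{a^{[p]}} .
\]
The power $a^{[p]}$ was studied by A.\,S.\,Dzhumadil'daev
\cite{Dzh}, who called an algebra restricted if all $D_a$ vanish
(see also \cite{Dokas}). We need the following property of these
operators.

\begin{lm}\label{l3}
The operator $D_a$ is a derivation of $G$, and it commutes with
every derivation of $G$.
\end{lm}
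\Proof Put $R=R_a$ and $T=T_a$. Define commuting linear
transformations $\rho$ and $\tau$ of $\mathrm{End}_k(G)$ by
$\rho(F)=FR$ and $\tau(F)=TF$. Since $L_a=(\rho-\tau)(1)$, the
second formula in (\ref{f2}) gives
\begin{equation}\label{f4}
L_{cR^j}=(\rho-\tau)^j(L_c),\qquad L_{aR^{j-1}}=(\rho-\tau)^j(1).
\end{equation}
We have $(\rho-\tau)^p=\rho^p-\tau^p$. So $L_{a^{[p]}}=R^p-T^p$,
which means that $T^p-T_{a^{[p]}}=D_a$. By (\ref{f2}) and
(\ref{f4}),
\[
L_{cD_a}=(L_cR^p-T^pL_c)-(L_cR_{a^{[p]}}-T_{a^{[p]}}L_c)
=L_cD_a-D_aL_c .
\]
Thus $(cu)D_a=(cD_a)u+c(uD_a)$ for all $c,u\in G$.

Let $\partial$ be a derivation of $G$ and put $c=a\partial$.
Consider the polynomials $g_j=(\rho^j-(\rho-\tau)^j)/\tau$ in $\rho$
and $\tau$, and put $F_j=g_j(1)\in\mathrm{End}_k(G)$. Note that
$g_1=1$ and $g_{j+1}=g_j\rho+(\rho-\tau)^j$. Also
\[
(aR^j)\partial=\big((aR^{j-1})\partial\big)R+cL_{aR^{j-1}} .
\]
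By (\ref{f4}) and induction, $(aR^{j-1})\partial=cF_j$ for all
$j\geq1$. Since $g_p=\tau^{p-1}$, we get
$a^{[p]}\partial=cT^{p-1}$. On the other hand,
$[R_e,\partial]=R_{e\partial}$ and $[R_e,R]=R_{eT}$ for every $e\in
G$. Therefore
\[
[R^p,\partial]=\sum_{i=0}^{p-1}R^iR_cR^{p-1-i}
=[\ldots[R_c,\underbrace{R],\ldots,R}_{p-1}]
=R_{cT^{p-1}}=[R_{a^{[p]}},\partial].
\]
So $[D_a,\partial]=0$. $\Box$

\begin{co}\label{c1}
If $A$ is a free right-symmetric algebra, then $d_ad_b=d_bd_a$ in
$U(A)$ for all $a,b\in A$.
\end{co}
\Proof By Lemma \ref{l3} the operators $D_a$ and $D_b$ commute, and
the action of $U(A)$ on $A$ is faithful. $\Box$

\section{Algebras with several defining relations}

In this section the field $k$ is arbitrary. Let $A=RS\langle
x_1,\ldots,x_n\rangle$, let $I$ be the two-sided ideal generated by
$f_1,\ldots,f_m\in A$, where $m\geq 0$, and let $G=A/I$.

\begin{lm}\label{l4}
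The $U(G)$-module $G$ has a presentation with $n$ generators and $m$
relations.
\end{lm}
\Proof The kernel $J$ of the epimorphism $U(A)\to U(G)$ is the ideal
generated by all $r_c$ with $c\in I$. Put
\[
I'=AJ+f_1U(A)+\ldots+f_mU(A).
\]
Then $I'\subseteq I$, since $J$ annihilates $A/I$. Being a
submodule, $I'$ is a right ideal of $A$. If $u\in A$ and $c\in I'$,
then $uc=ur_c\in AJ$. So $I'$ is a two-sided ideal which contains
all $f_j$, and $I'=I$. By Lemma \ref{l1}, $A/AJ$ is a free
$U(G)$-module of rank $n$. We have shown that $G$ is its quotient by
the submodule generated by the images of $f_1,\ldots,f_m$. $\Box$

\begin{theor}\label{t1}{\bf (Generalized Freiheitssatz)}
Let $G$ be a right-symmetric algebra given by $n$ generators and
$m<n$ defining relations. Then every generating set of $G$ contains
$n-m$ elements which freely generate a free right-symmetric algebra.
\end{theor}
\Proof By a theorem of P.\,M.\,Cohn \cite{Cohn61}, the universal
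enveloping algebra of any Lie algebra over a field can be embedded
in a skew field. Let $E$ be a skew field containing $U(G)$. By Lemma
\ref{l4}, the right vector space $V=G\otimes_{U(G)}E$ has dimension
at least $n-m$ over $E$.

Let $Y$ generate the algebra $G$. By Lemma \ref{l1} the elements
$y\otimes 1$, $y\in Y$, span $V$. Choose $y_1,\ldots,y_{n-m}\in Y$
whose images in $V$ are linearly independent over $E$. These
elements are linearly independent over $U(G)$, and they are free by
Lemma \ref{l2}. $\Box$

\medskip
The relations $x_1=\ldots=x_m=0$ show that $n-m$ cannot be replaced
by a larger number. Note that for $m=1$ and $Y=\{x_1,\ldots,x_n\}$
the theorem of \cite{KMU} also specifies which letter can be
omitted, while Theorem \ref{t1} asserts only that a free subset
exists.

\begin{co}\label{c2}
If a right-symmetric algebra with $n$ generators and $m<n$ relations
is generated by $n-m$ elements, then it is a free algebra on these
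elements. In particular, any $n$ generators of a free algebra of
rank $n$ are free.
\end{co}

\section{Three generated subalgebras and wild automorphisms}

In this section $\mathrm{char}\,k=p>0$.

\begin{theor}\label{t2}
The subalgebra of $RS\langle x,y\rangle$ generated by $x$, $yD_x$,
and $yD_{x^2}$ is not free. Every nonzero free right-symmetric
algebra over $k$ has a non-free three generated subalgebra.
\end{theor}
\Proof Put $A=RS\langle x,y\rangle$, $u=yd_x$, and $v=yd_{x^2}$. The
elements $x,u,v$ are homogeneous of degrees $1$, $p+1$, $2p+1$. Let
$B$ be the subalgebra which they generate, and let $U^+$ be the
augmentation ideal of $U(B)\subseteq U(A)$. By Lemma \ref{l1},
\[
B^2=xU^++uU^++vU^+ .
\]
Clearly $x\notin B^2$. If $u\in B^2$, then, comparing the
coefficients at $y$, we get $d_x\in d_xU^++d_{x^2}U^+$. This is
impossible, since the right side has no component of degree $p$. If
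$v\in B^2$, then the same comparison in degree $2p$ gives
$d_{x^2}=d_xg$ for some $g\in U(A)$. This is also impossible, since
in the polynomial algebra associated with the PBW filtration the
leading forms of $d_x$ and $d_{x^2}$ are the $p$th powers of two
different variables. As $x,u,v$ have different degrees, we conclude
that $\dim B/B^2=3$.

Suppose that $B$ is free. Then its rank is three, and $x,u,v$ are
free by Corollary \ref{c2}. But $uD_{x^2}-vD_x=0$ by Corollary
\ref{c1}, while $y_2D_{y_1^2}-y_3D_{y_1}\neq 0$ in $RS\langle
y_1,y_2,y_3\rangle$ by Lemma \ref{l1}. So $B$ is not free.

It remains to find two free elements in $RS\langle x\rangle$. Let
$C$ be the subalgebra generated by $xr_x$ and $xr_{x^2}$. Then
$x\notin C$ and $x^2\in C$. By PBW, $1$ and $r_x$ are right linearly
independent over $U(C)$, hence so are $r_{x^2}$ and $r_x$. By Lemmas
\ref{l1} and \ref{l2} the two generators of $C$ are free. $\Box$

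\medskip
An automorphism of a free algebra is {\em elementary} if it fixes
all the free generators but one, say $x$, and sends $x$ to $\lambda
x+f$, where $0\neq\lambda\in k$ and $f$ does not depend on $x$.
Products of elementary automorphisms are {\em tame}, and all other
automorphisms are {\em wild}. We identify an automorphism with the
tuple of the images of the generators. Its {\em degree} is the
largest degree of these images.

Fix integers $n\geq 3$ and $N\geq 1$, and put $m=n-2$,
\[
A=RS\langle x_1,\ldots,x_m,y,z\rangle,\qquad U=U(A).
\]
Let $a$ be a nonassociative word in $x_1,\ldots,x_m$ in which every
$x_i$ occurs at least $N$ times. Put $b=a^2$, $s=d_a$, $t=d_b$, and
$w=ys+zt$. Consider the endomorphism
\begin{equation}\label{f5}
\varphi=(x_1,\ldots,x_m,\ y+wt,\ z-ws).
\end{equation}
It fixes $a$ and $b$, so $\varphi(w)=w+w(ts-st)=w$ by Corollary
\ref{c1}. Hence $\varphi$ is an automorphism with the inverse
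$(x_1,\ldots,x_m,y-wt,z+ws)$.

To study $\varphi$ we need a substitute for the determinant. Let $H$
be a nilpotent Lie algebra with a basis $e_1,\ldots,e_l$, and let
$U(H)$ be its enveloping algebra. We identify the ordered monomials
$e^\alpha=e_1^{\alpha_1}\ldots e_l^{\alpha_l}$ of $U(H)$ with the
monomials of the polynomial algebra $P=k[e_1,\ldots,e_l]$. Given
positive integers $\omega(e_i)$, denote by $\omega(u)$ the weighted
degree of $u\in U(H)$ under this identification, with
$\omega(0)=-\infty$. We call $\omega$ a {\em weight} if
\[
\omega([e_i,e_j])\leq\omega(e_i)+\omega(e_j)\quad\text{for all }i,j,
\]
and a {\em strict weight} if all these inequalities are strict. A
weight defines a filtration of the algebra $U(H)$. For a strict
weight the associated graded algebra is $P$.

\begin{lm}\label{l5}
There exist a power $q$ of $p$ and a function $\Delta$ on square
matrices over $U(H)$, with values in the center of $U(H)$, which
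have the following properties.
\begin{itemize}
\item[(a)] $\Delta(M_1M_2)=\Delta(M_1)\Delta(M_2)$; if $M$ is
invertible, then $\Delta(M)\in k\setminus\{0\}$; and
$\Delta\left(\begin{smallmatrix}1&*\\0&M\end{smallmatrix}\right)
=\Delta(M)$, where $1$ is an identity block.
\item[(b)] Let $\omega$ be a weight. If all entries of the $j$th
column of $M$ have weight at most $\omega_j$ for every $j$, then
$\omega(\Delta(M))\leq q\sum_j\omega_j$.
\item[(c)] If the weight in {\rm (b)} is strict, then the component
of $\Delta(M)$ of weight $q\sum_j\omega_j$ is $(\det\overline M)^q$.
Here $\overline M$ is the matrix over $P$ whose $j$th column is the
component of weight $\omega_j$ of the $j$th column of $M$.
\end{itemize}
\end{lm}
\Proof Choose a power $q_0$ of $p$ such that
$(\mathrm{ad}\,e_i)^{q_0}=0$ for all $i$, and put $q=q_0^l$. The
elements $e_i^{q_0}$ are central in $U(H)$. By PBW,
$Z=k[e_1^{q_0},\ldots,e_l^{q_0}]$ is a polynomial algebra, and
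$U(H)$ is a free $Z$-module whose basis consists of the $q$
monomials $e^\alpha$ with all $\alpha_i<q_0$. For an $h\times h$
matrix $M$ let $\Delta(M)\in Z$ be the determinant over $Z$ of the
left multiplication by $M$ on the module of columns $U(H)^h$.
Property (a) is clear, since the units of $Z$ are the nonzero
scalars.

The entries of the corresponding $hq\times hq$ matrix over $Z$ are
defined by
\begin{equation}\label{f6}
M_{ij}e^\alpha=\sum_\beta c_{i\beta,j\alpha}\,e^\beta,\qquad
c_{i\beta,j\alpha}\in Z .
\end{equation}
No cancellation of monomials occurs on the right side. So
\begin{equation}\label{f7}
\omega(c_{i\beta,j\alpha})\leq
\omega_j+\omega(e^\alpha)-\omega(e^\beta).
\end{equation}
Every term of the determinant uses each row and each column once,
and summing the bounds (\ref{f7}) we obtain (b).

Let $\omega$ be strict, and take the components of weight
$\omega_j+\omega(e^\alpha)$ in (\ref{f6}). We see that the
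components of $c_{i\beta,j\alpha}$ whose weights are equal to the
bounds (\ref{f7}) form the matrix of the multiplication by
$\overline M$ on the $Z$-module $P^h$. Hence the component in (c) is
the determinant of this multiplication, that is, the norm of
$\det\overline M$ from $P$ to $Z$. The corresponding extension of
the fields of fractions is purely inseparable of degree $q$, so this
norm is $(\det\overline M)^q$. $\Box$

\medskip
We return to the algebra $A$. For $c\in A$ give $r_c$ the weight $2$
if $c\in ka+kb$, and the weight $3$ otherwise. Let $U_j$ be the span
of all products of the elements $r_c$ of total weight at most $j$,
and let $\mu$ be the degree function of this filtration. The
commutator $[r_c,r_e]=r_{[c,e]}$ has weight at most $3<4$.
Therefore, for {\em any} linear basis of $A$ containing $a$ and $b$,
the ordered monomials of weight at most $j$ form a basis of $U_j$,
and $\mathrm{gr}\,U$ is the polynomial algebra in the images of the
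basis elements. Denote the images of $r_a$ and $r_b$ by $\xi$ and
$\eta$. Since $2p>3$, the leading forms of $s$ and $t$ are $\xi^p$
and $\eta^p$.

By Lemma \ref{l1} every $f\in A$ has a unique expression
\[
f=x_1u_1+\ldots+x_mu_m+yu+zv,\qquad u_i,u,v\in U .
\]
Denote by $c(f)\in U^2$ the column with the entries $u,v$. If
$c(f)\neq 0$, let $\overline c(f)$ be the nonzero column over
$\mathrm{gr}\,U$ formed by the components of $u$ and $v$ of weight
$\max(\mu(u),\mu(v))$. In this case we call $f$ {\em special} if
\[
\overline c(f)=\gamma\binom{\xi^p}{\eta^p}
\quad\text{for some }\gamma\in\mathrm{gr}\,U,
\]
and {\em ordinary} otherwise. These are the two {\em types}.
Elements with $c(f)=0$ have no type.

Every automorphism $\theta=(f_1,\ldots,f_n)$ of $A$ defines a new
grading of $A$ and $U$, in which all $f_j$ are homogeneous of degree
$1$. Denote the corresponding degree function by $\nu_\theta$. The
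types do not depend on $\theta$.

\begin{lm}\label{l6}
Let $f$ be special, let $g$ be ordinary, and let $\nu=\nu_\theta$
for an arbitrary automorphism $\theta$. Then
\[
p\,\nu(a)\leq \nu(f)+\nu(g)+\sum_{i=1}^m\nu(x_i)-n .
\]
\end{lm}
\Proof Let $M_0$ be the $2\times 2$ matrix with the columns $c(f)$
and $c(g)$. If $\overline c(g)$ has the entries $u',v'$, then
\[
\delta=\det\big(\overline c(f),\overline c(g)\big)
=\gamma(\xi^pv'-\eta^pu').
\]
Since $\xi^p$ and $\eta^p$ are coprime and $g$ is ordinary, $\delta$
is a {\em nonzero} element of the ideal $(\xi^p,\eta^p)$.

By Lemma \ref{l1}, both $x_1,\ldots,x_m,y,z$ and $f_1,\ldots,f_n$
are bases of the $U$-module $A$. Let $M$ and $M'$ be the $n\times n$
matrices whose columns are the coordinates of $x_1,\ldots,x_m,f,g$
in the first and in the second basis, respectively. Then
\begin{equation}\label{f8}
M=\begin{pmatrix}1&*\\0&M_0\end{pmatrix}=QM',\qquad Q\in GL_n(U).
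\end{equation}
By (\ref{f3}), the entries of the column of $M'$ which corresponds
to an element $h$ have $\nu$-degree at most $\nu(h)-1$.

We have $\nu(b)=2\nu(a)$, so there is a linear basis of $A$ which is
homogeneous in the grading of $\theta$ and contains the highest
homogeneous components of $a$ and $b$. Replace these two elements by
$a$ and $b$ themselves. We get a basis $e_1=a$, $e_2=b$,
$e_3,\ldots$, which we number so that
$\nu(e_3)\leq\nu(e_4)\leq\ldots$. Every element of $\nu$-degree at
most $j$ is a linear combination of those $e_i$ for which
$\nu(e_i)\leq j$. Consequently, every element of $U$ of $\nu$-degree
at most $j$ is a linear combination of ordered monomials in the
$r_{e_i}$ of $\nu$-degree at most $j$.

Choose $K\geq\nu(b)$ so large that the expansions of the entries of
$M_0$ in ordered monomials involve only those $r_{e_i}$ for which
$\nu(e_i)\leq K$. The $e_i$ with $\nu(e_i)>K$ span an ideal $A_{>K}$,
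namely the sum of the homogeneous components of degree greater than
$K$. The Lie algebra $H=A/A_{>K}$ is nilpotent, and the images of
the remaining elements $e_1,\ldots,e_l$ form its basis. The map
$U\to U(H)$ deletes the ordered monomials containing some $r_{e_i}$
with $i>l$ and preserves the others. The numbers $\nu(e_i)$ define a
weight on $U(H)$. The numbers $\mu(e_1)=\mu(e_2)=2$ and $\mu(e_i)=3$,
$i\geq 3$, define a strict weight.

We apply Lemma \ref{l5} to the images of our matrices over $U(H)$.
By (\ref{f8}) and (a), $\Delta(M_0)$ is a nonzero scalar multiple of
$\Delta(M')$. By (b) for the weight $\nu$,
\[
\nu(\Delta(M_0))\leq
q\Big(\nu(f)+\nu(g)+\sum_{i=1}^m\nu(x_i)-n\Big).
\]
By (c) for the weight $\mu$ and by the choice of $K$, one of the
$\mu$-homogeneous components of $\Delta(M_0)$ is $\delta^q$, where
$\xi=e_1$ and $\eta=e_2$. As $q$ is a power of $p$, this is a
nonzero element of the ideal $(e_1^{pq},e_2^{pq})$ of $P$. So
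$\Delta(M_0)$ contains a monomial divisible by $e_1^{pq}$ or by
$e_2^{pq}$, and $\nu(\Delta(M_0))\geq pq\,\nu(a)$. The two estimates
prove the lemma. $\Box$

\begin{theor}\label{t3}
Let $\mathrm{char}\,k=p>0$, $n\geq 3$, and $N\geq 1$. The
automorphism {\rm (\ref{f5})} of the free right-symmetric algebra of
rank $n$ does not belong to the group generated by all elementary
automorphisms and all automorphisms of degree at most $N$. In
particular, it is wild.
\end{theor}
\Proof Let $\theta=(f_1,\ldots,f_n)$ be any automorphism, and put
$\nu=\nu_\theta$ and $\sigma=\sum_{i=1}^m\nu(x_i)\geq 1$. The degree
is additive on products, so $\nu(a)\geq N\sigma$ by the choice of
$a$. Hence
\[
p\,\nu(a)\geq 2N\sigma\geq N+\sigma>1+N+\sigma-n .
\]
Since $\nu(f_j)=1$, Lemma \ref{l6} gives the following statement.
\begin{itemize}
\item[$(*)$] If $c(f_j)\neq 0$, $c(g)\neq 0$, and
$\nu_\theta(g)\leq N$, then $f_j$ and $g$ have the same type.
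\end{itemize}
The columns $c(f_1),\ldots,c(f_n)$ generate the module $U^2$.
Applying the augmentation $U\to k$, we see that at least two of them
are nonzero. By $(*)$, all $f_j$ with $c(f_j)\neq 0$ have the same
type. We call it the type of $\theta$.

For an automorphism $\psi$ denote by $\theta\psi$ the automorphism
$h\mapsto\theta(\psi(h))$. Its tuple is obtained by substituting
$f_1,\ldots,f_n$ into the tuple of $\psi$. If $\psi$ is elementary,
then the tuples $\theta$ and $\theta\psi$ have $n-1$ common members,
and at least one of these has a nonzero column. So $\theta$ and
$\theta\psi$ have the same type. If $\psi$ has degree at most $N$,
then every member $g$ of $\theta\psi$ satisfies $\nu_\theta(g)\leq
N$, and the types of $\theta$ and $\theta\psi$ coincide by $(*)$.

The automorphisms $\psi$ such that $\theta$ and $\theta\psi$ have
the same type for all $\theta$ form a group. Therefore every element
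of the group in the statement of the theorem has the type of the
identity automorphism. This type is ordinary, since $\overline
c(y)=\binom{1}{0}$. But $\varphi(y)=y(1+st)+zt^2$, so
\[
\overline c(\varphi(y))=\eta^p\binom{\xi^p}{\eta^p},
\]
and $\varphi$ is special. $\Box$

\medskip
For example, the automorphism $(x,\ y+wD_{x^2},\ z-wD_x)$ of
$RS\langle x,y,z\rangle$, where $w=yD_x+zD_{x^2}$, is wild.

\begin{co}\label{c3}
Let $k$ be an arbitrary field.
\begin{itemize}
\item[(a)] The variety of right-symmetric algebras over $k$ is
Nielsen-Schreier if and only if $\mathrm{char}\,k=0$.
\item[(b)] All automorphisms of the free right-symmetric algebra of
finite rank $n$ over $k$ are tame if and only if
$\mathrm{char}\,k=0$ or $n\leq 2$.
\end{itemize}
\end{co}
\Proof In characteristic zero both properties hold by
\cite{DU,Lewin}. Automorphisms in rank one are linear by the
additivity of the degree, and automorphisms in rank two are tame by
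\cite[Theorem 4]{KMU}. The remaining cases are covered by Theorems
\ref{t2} and \ref{t3}. $\Box$

\begin{rem}\label{r1}
The automorphism $\varphi$ becomes tame if we add a new generator
$x_0$ and fix it.
\end{rem}
\noindent
This is the argument of M.\,Smith \cite{Smith}. Keeping
$x_1,\ldots,x_m$ unchanged, we pass by elementary transformations
from $(x_0,y,z)$ to $(x_0+w,y,z)$ and then to $(x_0+w,y',z')$, where
$y'=y+(x_0+w)t$ and $z'=z-(x_0+w)s$. Since $w=y's+z't$, we can pass
to $(x_0,y',z')$ and then to $(x_0,y+wt,z-ws)$. So the requirement
that $a$ involves all $x_i$ is essential.

\begin{rem}\label{r2}
The automorphism $\varphi$ remains wild if a unit is adjoined to
$A$.
\end{rem}
\noindent
Indeed, removing the constant terms from all tuples in a chain of
elementary transformations of $k\oplus A$, we get a chain of
elementary transformations of $A$.

\medskip
We finish with two questions. The first is the part of
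\cite[Problem 2]{KMU} to which the Nielsen-Schreier property does
not apply.

\begin{prob}\label{pr1}
Is there an algorithm which decides whether a finite set of elements
of a free right-symmetric algebra over a finite field is free?
\end{prob}

\begin{prob}\label{pr2}
Does every automorphism of a finitely generated free right-symmetric
algebra in positive characteristic become tame after adding new
generators?
\end{prob}

\end{document}
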